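\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\1{\mathbf{1}}
\newcommand\x{\mathbf{x}}
\newcommand\Th{\mathrm{rank}_{\mathsf{Th}}}
\newcommand\MTheta{\mathcal{M}^{\mathsf{Th}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Theta rank, expanders, and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grande and Sanyal characterized the matroids of Theta rank $1$ by four excluded
minors and conjectured that finitely many excluded minors suffice for every
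Theta rank. We disprove this conjecture: for all sufficiently large $k$, the
class of matroids of Theta rank at most $k$ has infinitely many excluded minors.
The construction uses Ramanujan graphs of large girth. On the positive side, for
every $k$ there are only finitely many excluded minors of any given rank, and a
graph has Theta rank at most $2$ if and only if it has no $5$-wheel minor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real function on a finite set $V\subset\R^n$ is \Defn{$k$-sos} if it agrees on
$V$ with a sum of squares of polynomials of degree at most $k$. The \Defn{Theta
rank} $\Th(V)$ is the least $k$ for which all affine functions that are
non-negative on $V$ are $k$-sos. This invariant is due to Gouveia, Parrilo, and
Thomas~\cite{GPT} and records the step at which their hierarchy of semidefinite
relaxations reaches $\conv(V)$. The Theta rank of a matroid $M=(E,\mathcal B)$
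is that of its \Defn{base configuration} $V_M=\{\1_B:B\in\mathcal B\}$. We are
concerned with the classes
\[
  \MTheta_k \ := \ \{M \text{ matroid} : \Th(V_M)\le k\},\qquad k\ge1.
\]
Grande and Sanyal~\cite[Sect.~2]{GS} showed that these classes are closed under
minors and duality. Their main theorem contains the following description of the
first one.

\begin{thm}[{\cite[Thm.~1.2]{GS}}]\label{thm:GS}
The excluded minors for $\MTheta_1$ are $M(K_4)$, $\mathcal W^3$, $Q_6$, and
$P_6$.
\end{thm}

They also proved that the classes defined by levelness, a combinatorial upper
bound for the Theta rank, have finitely many excluded
minors~\cite[Thm.~6.1]{GS}, and they conjectured the same for every $\MTheta_k$.
We are not aware of earlier progress on the conjecture for any $k\ge2$. Our main
result is that it is false.

\begin{thm}\label{thm:main}
There is a constant $k_0$ such that, for every $k\ge k_0$, the class $\MTheta_k$
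has infinitely many excluded minors.
\end{thm}

In Section~\ref{sec:poly} we attach to each graph $G$ a matroid whose Theta rank
is governed by a single affine function. The natural sum-of-squares
representation of this function has degree $k+1$, because of one term for each
edge of $G$. Such a term can be imitated in degree $k$ at the price of a small
error. For a forest the errors do not accumulate and can be absorbed
(Section~\ref{sec:forests}). For an expander of large degree there is no
representation of degree $k$ at all (Section~\ref{sec:expanders}). Since
expanders can look like forests locally, Theorem~\ref{thm:main} follows in
Section~\ref{sec:excluded}. There we also show that the conjecture does hold in
bounded rank.

\begin{thm}\label{thm:rank}
For all $k\ge 1$ and $m\ge0$, only finitely many excluded minors for $\MTheta_k$
have rank or corank $m$.
\end{thm}

For graphs of Theta rank $2$, Grande and Sanyal~\cite[Sect.~5.3]{GS} showed that
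the wheel $W_5$ with five spokes is an obstruction. They left open which graphs
in Oxley's classification~\cite{Oxley5} of $W_5$-minor-free graphs are further
obstructions. In Section~\ref{sec:graphs} we show that none are.

\begin{thm}\label{thm:graphs}
The matroid of a graph $G$ has Theta rank at most $2$ if and only if $G$ has no
$W_5$-minor.
\end{thm}

We have not computed $k_0$, and our estimates would give a very large value. For
general matroids and $2\le k<k_0$, the finiteness question remains open.

\section{Point configurations and polymatroids}\label{sec:poly}

In this section we reduce the problem from matroids to polymatroids and define
the configurations that we will use. We follow~\cite{Oxley} for matroid
terminology and write $z(S)=\sum_{x\in S}z_x$.

\subsection{Sums of squares}
A function is $k$-sos if and only if it equals $|h|^2$ for a polynomial map $h$
of degree at most $k$ with values in a Euclidean space. The following facts are
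standard.

\begin{lemma}\label{lem:basic}
Let $V$ be a finite point configuration.
\begin{enumerate}[\rm (i)]
\item The $k$-sos functions on $V$ form a closed convex cone. Pullbacks of
$k$-sos functions along affine maps are $k$-sos.
\item A non-negative function of a coordinate that takes at most $m+1$ values on
$V$ is $m$-sos.
\item For $j\ge1$ there is a polynomial map $\Phi:\R\to\R^2$ of degree at most
$j$ with $|\Phi(s)|^2=s$ for $s=0,1,\dots,2j-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cone in (i) is a linear image of the cone of positive semidefinite forms on
a space of functions on $V$, and no nonzero such form maps to zero. Hence it is
closed. The claim about pullbacks is clear. For (ii), interpolate the square
root. For (iii), the product $\Pi(s)=\prod_{i=1}^{2j-1}(1-s/i)$ is at least $1$
for $s\le0$ and at most $1$ for $s\ge0$. So $s(1-\Pi(s))$ is non-negative on
$\R$ and hence a sum of two squares.
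\end{proof}

\subsection{From polymatroids to matroids}
A \Defn{polymatroid} on a finite set $X$ is a monotone submodular function
$\rho:2^X\to\Z$ with $\rho(\varnothing)=0$. The polytope
$\{z\ge0: z(S)\le\rho(S)\text{ for all }S\}$ has integral vertices. Its lattice
points with $z(X)=\rho(X)$ are the \Defn{bases} of $\rho$. They form a non-empty
set $Y$ with the exchange property: if $z,z'\in Y$ and $z_x>z'_x$, then
$z-\1_x+\1_y\in Y$ for some $y$ with $z_y<z'_y$. See~\cite[Ch.~44]{Schrijver}
and~\cite{HH}.

\begin{defi}
Let $Y\subseteq\{0,\dots,L\}^X$ be the set of bases of a polymatroid and let
$c\ge1$. Take disjoint \Defn{blocks} $E_x$, $x\in X$, of size $2c+L$. The
\Defn{type} of $B\subseteq\bigcup_xE_x$ is the vector $(|B\cap E_x|-c)_{x\in
X}$. The bases of $M_c(Y)$ are the sets whose type lies in $Y$.
\end{defi}

The exchange property of $Y$ shows that $M_c(Y)$ is a matroid. It is a padded
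version of the natural matroid of a polymatroid; see~\cite{BCF}. Part (ii) of the
next lemma is in the spirit of Blekherman's theorem on symmetrized sums of
squares (see~\cite{LPWY}), but we give a direct proof.

\begin{lemma}\label{lem:transfer}
Let $k\ge1$.
\begin{enumerate}[\rm (i)]
\item If $\Th(Y)\le k$, then $M_c(Y)\in\MTheta_k$ for all $c$.
\item If $\Th(Y)>k$, then $M_c(Y)\notin\MTheta_k$ for all sufficiently large
$c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Within its affine hull, a base polytope is cut out by $0\le\x_e\le1$ and
$\x(F)\le\rk(F)$ for the cyclic flats $F$. The functions $\x_e$ and $1-\x_e$ are
$1$-sos. Transpositions within a block are automorphisms of $M_c(Y)$, so every
cyclic flat is a union of blocks. Thus $\rk(F)-\x(F)$ is the pullback of a
non-negative affine function on $Y$.

(ii) Let $f$ be a non-negative affine function on $Y$. Suppose that for
infinitely many $c$ its pullback equals $|h|^2$ with $\deg h\le k$. We show that
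$f$ is $k$-sos.

First let $(B,B')$ be a uniformly random pair of bases of a given type $z$ that
differ by one exchange inside a given block. Such a pair can be sampled by
choosing $B$, then $c$ disjoint exchanges in that block, and then a random edge
of the resulting $c$-cube of bases. On this cube $h$ has degree at most $k$ and
$|h|^2=f(z)$. Its Fourier expansion gives
\begin{equation}\label{eqn:swap}
  \EE\,|h(\1_B)-h(\1_{B'})|^2\ \le\ 4kf(z)/c .
\end{equation}

Now choose in each block a random sequence of $L$ distinct elements and a random
$c$-subset of the remaining elements. For $\xi\in\{0,1\}^{X\times[L]}$, let
$B(\xi)$ consist of the $c$-subsets and the members of the sequences selected by
$\xi$. Then $g(\xi)=h(\1_{B(\xi)})$ is a polynomial map of degree at most $k$
with values in the $L^2$-space of the random choices. If $B(\xi)$ has type $z\in
Y$, then $\|g(\xi)\|^2=f(z)$. Let $\bar g(z)$ be the average of $g(\xi)$ over all
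$\xi$ that give type $z$. Averaging a multilinear monomial gives a product of
falling factorials, so $\bar g$ is a polynomial in $z$ of degree at most $k$.
Any two $\xi$ of the same type are related by a number of exchanges independent
of $c$. By~\eqref{eqn:swap}, $\|g(\xi)-\bar g(z)\|\to0$ as $c\to\infty$. Hence
$\|\bar g\|^2\to f$ on $Y$, and Lemma~\ref{lem:basic}(i) applies.
\end{proof}

\subsection{The configuration of a graph}
From here until the end of the proof of Theorem~\ref{thm:main}, $k$ is large and
\begin{equation}\label{eqn:param}
  w:=\lfloor (k-5)/3\rfloor,\qquad r:=k-2w-1,\qquad\text{so that}\qquad
  3w+5\le k\le3w+7,\quad w<r<k .
\end{equation}
Constants in $O(\cdot)$ are absolute, and those in $O_k(\cdot)$ may depend on
$k$.

Let $G$ be a simple graph on a vertex set $I$ of size $n\ge3$. Let $A$ be a
further set of size $n$, and call the members of $X=I\sqcup A$ \Defn{items}. For
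$S\subseteq X$ put
\[
  \rho_G(S):=\begin{cases}
  2|S\cap I| &\text{if } S\cap A=\varnothing \text{ and } |S\cap I|\le2,\\
  2|S\cap I|+1 &\text{if } S\cap A\ne\varnothing \text{ and } |S\cap I|\le1,\\
  4 &\text{if } S\cap A\neq\varnothing \text{ and } S\cap I
      \text{ is a non-adjacent pair},\\
  5 &\text{otherwise.}\end{cases}
\]
One may think of the vertices as lines in a space of rank $5$, and of $A$ as
copies of one point that lies in the span of two lines unless they are adjacent.

This is a polymatroid. Adding a new vertex to $S$ increases $\rho_G$ by $2$, by
$1$ or $2$, by $0$ or $1$, or by $0$, according as $|S\cap I|$ is $0$, $1$, $2$,
or larger. Adding an element of $A$ gives the increments $1$, $1$, $0$ or $1$,
and $0$ if $S\cap A=\varnothing$, and $0$ otherwise. Enlarging $S\cap A$ does not
raise any of these increments.

Let $b_i=w-1$ for $i\in I$ and $b_a=r-1$ for $a\in A$. Define
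\[
  Z_G:=\{t\in\Z^X: t\ge-b,\ t(S)\le\rho_G(S)\text{ for all }S\subseteq X\},
  \qquad \ell(t):=5-t(X).
\]
Write $t=t^+-t^-$ for the decomposition into positive and negative part. Since
$\rho_G$ is monotone, an integer vector $t\ge-b$ lies in $Z_G$ if and only if
\begin{equation}\label{eqn:Z}
  t_i\le2\ \ (i\in I),\qquad t^+(A)\le1,\qquad t^+(X)\le5,\qquad
  t^+\neq2\cdot\1_i+2\cdot\1_j+\1_a
\end{equation}
for all $a\in A$ and all distinct non-adjacent $i,j$. In particular, zero
coordinates of a point of $Z_G$ can be lowered freely down to $-b$.

The affinely isomorphic configuration $Y_G:=\{(t+b,\ell(t)):t\in Z_G\}$ is the
set of bases of the polymatroid on $X\cup\{0\}$ with values $\rho_G(S)+b(S)$ on
$S\subseteq X$ and $5+b(X)$ on all sets containing $0$. We always form
$M_c(Y_G)$ with $L=5+b(X)$.

\begin{lemma}\label{lem:one}
$\Th(Y_G)\le k$ if and only if $\ell$ is $k$-sos on $Z_G$.
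\end{lemma}
\begin{proof}
Necessity is clear. The polytope $\conv(Z_G)$ is cut out by the inequalities
that define $Z_G$. The functions $t_x+b_x$ are $k$-sos by
Lemma~\ref{lem:basic}(ii). Given $S\subseteq X$, let $z$ be a base of the
polymatroid $S'\mapsto\rho_G(S\cup S')-\rho_G(S)$ on $X\setminus S$. By
submodularity, $t\mapsto(t|_S,z)$ maps $Z_G$ into itself. It pulls $\ell$ back to
$\rho_G(S)-t(S)$.
\end{proof}

\section{Forests}\label{sec:forests}

In this section we construct a representation of $\ell$ when $G$ has no cycles.
The \Defn{degree} of a function on $Z_G$ is the least degree of a polynomial that
represents it.

For $i\in I$ the coordinate $t_i$ ranges over $J=\{1-w,\dots,2\}$. Every
function $f$ on $J$ has degree at most $w+1$. It has degree at most $w$ exactly
when its difference of order $w+1$,
\begin{equation}\label{eqn:diff}
  \sum_{v\in J}(-1)^v\binom{w+1}{2-v}f(v),
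\end{equation}
vanishes. Let $\iota_v$ be the indicator function of $v\in J$, and put
\[
  \tau_i:=\iota_2(t_i),\qquad T:=t^+(I),\qquad R:=t^+(A),\qquad N:=T+R .
\]
The polynomial $e(s):=\binom{s+w-1}{w}$ has degree $w$, vanishes for $1-w\le
s\le0$, and satisfies $e(1)=1$ and $e(2)=w+1$. Therefore
\begin{equation}\label{eqn:plus}
  t_i^+=e(t_i)-(w-1)\tau_i .
\end{equation}

\begin{lemma}\label{lem:degree}
Quadratic and cubic polynomials in $T$ have degree at most $2w+2$ and $3w+2$ on
$Z_G$, respectively. If $\Phi(s)=\sum_{j=0}^3\Phi_j\binom sj$, then
\[
  \Phi(N)-(w-1)^2\,\Phi_3\,R\sum_{ij\in E(G)}\tau_i\tau_j
\]
has degree at most $k$ on $Z_G$.
\end{lemma}
\begin{proof}
The functions $T$ and $R$ have degree at most $w+1$ and $r$, and
\[
  \binom T2=\sum_i\tau_i+\sum_{i<j}t_i^+t_j^+,\qquad
  \binom T3=\sum_{i\ne j}\tau_it_j^++\sum_{i<j<l}t_i^+t_j^+t_l^+ .
\]
Substitute~\eqref{eqn:plus}. Products $\tau_i\tau_j\tau_l$ vanish on $Z_G$,
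which gives the first claim. Since $R\in\{0,1\}$, we have
$\Phi(N)=\Phi(T)+R\,(\Phi_1+\Phi_2T+\Phi_3\binom T2)$. The only terms of degree
larger than $k=r+2w+1$ are $(w-1)^2\Phi_3R\tau_i\tau_j$. By~\eqref{eqn:Z} they
vanish unless $ij$ is an edge.
\end{proof}

\begin{prop}\label{prop:forest}
If $k$ is sufficiently large, then $\ell$ is $k$-sos on $Z_G$ for every forest
$G$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:basic}(iii) we can fix a cubic $\Phi$ with $|\Phi(s)|^2=5-s$
for $s=0,\dots,5$. Put
\[
  u:=2-\Bigl\lfloor\frac{w+1}2\Bigr\rfloor,\qquad
  \kappa:=(-1)^u\binom{w+1}{2-u}^{-1},\qquad
  q:=\binom{w+1}{2-u}\binom{w+1}{3-u}^{-1},\qquad
  \sigma:=(w^32^{-w})^{1/2}.
\]
By~\eqref{eqn:diff}, both $\iota_2-\kappa\iota_u$ and $g:=\iota_u+q\iota_{u-1}$
have degree at most $w$. Moreover $1\le q\le2$, and the vector
$\eta:=-\kappa(w-1)^2\Phi_3$ has length $O(\sigma^2)$.

\emph{Lowering the degree.} Root every component of $G$ and define
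\[
  \beta_j:=R\sum_{i\text{ child of }j}\tau_i,\qquad
  \chi:=\sum_{j\in I}\beta_j\,\iota_u(t_j),\qquad h:=\Phi(N)+\chi\,\eta .
\]
We have $R\sum_{ij\in E(G)}\tau_i\tau_j=\sum_j\beta_j\tau_j$. By
Lemma~\ref{lem:degree}, $h$ differs by a function of degree at most $k$ from
$(w-1)^2\Phi_3\sum_j\beta_j\cdot(\iota_2-\kappa\iota_u)(t_j)$. The latter has
degree at most $r+(w+1)+w=k$. So $\deg h\le k$.

Two children of $j$ are non-adjacent, so $\beta_j\in\{0,1\}$. Also
$\chi\in\{0,1\}$. Indeed, if two vertices $j\neq j'$ contribute to $\chi$, then
they have children $i,i'$ with $R\tau_i\tau_{i'}=1$. These are adjacent, so by
symmetry we may assume $i'=j$, which contradicts $t_j=u$.

If $\chi=1$, then $R=1$ and $T\in\{2,3,4\}$. Let $\varphi$ be the quadratic
polynomial with $\varphi(s)=2\langle\Phi(s+1),\eta\rangle+|\eta|^2$ for
$s=2,3,4$. Its coefficients are $O(\sigma^2)$, and $|h|^2=5-N+\chi\varphi(T)$.
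Consequently
\[
  \ell\ =\ |h|^2+\sum_{a\in A}t_a^-
  +\sum_{j\in I}\bigl(t_j^--\beta_j\,\iota_u(t_j)\,\varphi(T)\bigr).
\]
Each $t_a^-$ is $r$-sos. It remains to treat one summand of the last sum.

\emph{Absorbing the error.} Fix $j$ and suppress the argument $t_j$. Let
$\alpha:=-(\sigma^2+\varphi)/(2\sigma)$, a quadratic with coefficients
$O(\sigma)$, and let
\[
  W:=\sigma\beta_j\,g+\iota_u\,\alpha(T)-\tfrac12\sigma q\,\iota_{u-1},\qquad
  f:=\frac{t_j(t_j-1)(t_j-2)}{u(u-1)(u-2)} .
\]
Checking the cases $t_j=u$ and $t_j=u-1$ gives
$W^2=-\beta_j\iota_u\varphi(T)+\iota_u\alpha(T)^2+\frac14\sigma^2q^2\iota_{u-1}$.
Since $f(u)=1$, we also have $(f-\iota_u)^2=f^2-\iota_u$. Hence, for any constant
$C$,
\begin{align*}
  t_j^--\beta_j\iota_u\varphi(T)\ =\ {}& W^2+\bigl((f-\iota_u)\,\alpha(T)\bigr)^2
  +f^2\,\bigl(C\sigma^2-\alpha(T)^2\bigr)\\
  &+\bigl(t_j^--C\sigma^2f^2-\tfrac14\sigma^2q^2\iota_{u-1}\bigr).
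\end{align*}
The first two terms are squares of functions of degree at most
$\max(k,3w+3)=k$.

For the third term, choose an absolute constant $C$ such that
$C+s(s-1)\cdots(s-5)-\alpha(s)^2/\sigma^2$ is non-negative on $\R$. Since
$T\in\{0,\dots,5\}$, the function $C\sigma^2-\alpha(T)^2$ is then a sum of
squares of cubics in $T$. By Lemma~\ref{lem:degree} the third term is
$(3w+5)$-sos.

The last term is a function of $t_j$ that vanishes for $t_j\ge0$. As $f=O(1)$ on
$J$ and $\sigma\to0$, it is positive for $t_j<0$ once $w$ is large. So it is
$(w+1)$-sos.
\end{proof}

\section{Expanders}\label{sec:expanders}

In this section we show that Proposition~\ref{prop:forest} fails for well-connected
graphs. A \Defn{$d$-expander} is a connected $d$-regular simple graph all of whose
adjacency eigenvalues other than $d$ have absolute value at most $2\sqrt d$.

\begin{prop}\label{prop:expander}
For every sufficiently large $k$ there is a $d_0$ such that $\ell$ is not
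$k$-sos on $Z_G$ whenever $G$ is a $d$-expander with $d\ge d_0$.
\end{prop}

Throughout the section $G$ is a $d$-expander and, towards a contradiction,
$\ell=|h|^2$ on $Z_G$ with $\deg h\le k$. We write $o(1)$ for a quantity bounded
by a function of $k$ and $d$ that tends to $0$ as $d\to\infty$ with $k$ fixed.
Note that $n>d$.

\subsection{Polynomials of slow growth}
Many coordinates can be lowered at once while $|h|$ grows only like the square
root of their number. The following lemma exploits this. It uses symmetrization
and Markov's inequality as in Nisan and Szegedy~\cite{NS}, and the biased Fourier
expansion~\cite[Sect.~8.4]{OD}.

\begin{lemma}\label{lem:cube}
Let $g=\sum_Sg_S\prod_{x\in S}\xi_x$ be a polynomial map of degree at most $k$ on
a cube $\{0,1\}^m$ with $|g|^2\le K$. Then
\[
  \Bigl|\sum_xg_{\{x\}}\Bigr|=O_k(\sqrt K)\qquad\text{and}\qquad
  \sum_{x<y}|g_{\{x,y\}}|^2=O_k(K).
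\]
\end{lemma}
\begin{proof}
Let $\EE_p$ refer to independent $\xi_x$ with mean $p$. The polynomial
$p\mapsto\EE_p\,g$ has degree at most $k$ and is bounded by $\sqrt K$ on
$[0,1]$. By Markov's inequality its derivative at $0$, which is
$\sum_xg_{\{x\}}$, has length at most $2k^2\sqrt K$.

Next, $\psi(p):=\sum_{x<y}\EE_p|\partial_x\partial_yg|^2$ is a polynomial of
degree at most $2k$, and $\psi(0)$ is the second sum. In terms of the $p$-biased
Fourier coefficients $\hat g(S)$,
\[
  p^2(1-p)^2\,\psi(p)=\sum_S\binom{|S|}2|\hat g(S)|^2\le\binom k2K .
\]
So $\psi=O_k(K)$ on $[\frac14,\frac34]$, and by interpolation also at $0$.
\end{proof}

\subsection{A random configuration of nine items}
Choose $(x_1,\dots,x_9)$ uniformly among the tuples of distinct items such that
$x_1x_2$ is an edge, $x_3\in A$, and $x_4,\dots,x_9\in I$. For $t\in\Z^9$ let
\[
  H(t):=h\Bigl(\sum_{m=1}^9t_m\1_{x_m}\Bigr).
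\]
We regard $H$ as a polynomial map of degree at most $k$ whose values are random
vectors, and write $\|\cdot\|$ for the $L^2$-norm. We only evaluate $H$ where the
argument of $h$ lies in $Z_G$, so that $|H(t)|^2=5-\sum_mt_m$. For
$S\subseteq[9]$ with $|S|\le5$, put $H(S):=H(\1_S)$ and let
\[
  H_S:=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}H(S')
\]
be the \Defn{M\"obius coefficient}. The first lemma says that $H$ is almost cubic
as a function of $S$.

\begin{lemma}\label{lem:cubic}
If $|S|\in\{4,5\}$, then $\|H_S\|=O(w^{-1/2})+o(1)$.
\end{lemma}
\begin{proof}
Let $P\subset[9]$ have four elements. Fix one further coordinate at $0$ or $1$
and the others at $0$, and let $F$ be the restriction of $H$ to the box
$\{1-w,\dots,1\}^P$. Then $\|F\|=O(\sqrt w)$ on the box. It suffices to bound
$DF$, the alternating sum of $F$ over $\{0,1\}^P$.

Let $m\ne m'$ be in $P$, and let $t$ be a point of the box with $t_m=v<0$ and
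$t_{m'}=v'<0$. We claim that
\begin{equation}\label{eqn:mixed}
  \bigl\|F(t)-F(t|_{t_m=0})-F(t|_{t_{m'}=0})+F(t|_{t_m=t_{m'}=0})\bigr\|=o(1).
\end{equation}
Condition on the seven items other than $x_m,x_{m'}$, and let $t^\circ\in Z_G$ be
the argument of $h$ in the last term. Give each remaining item $x$ an independent
random label $\nu_x\in\{v,v'\}$. Apply Lemma~\ref{lem:cube} to
$g(\xi)=h(t^\circ+\sum_x\xi_x\nu_x\1_x)$, with $K=O_k(n)$. An ordered pair of
items receives the labels $(v,v')$ with probability at least $\frac14$. So the
squared length of the difference in~\eqref{eqn:mixed}, summed over all possible
pairs $(x_m,x_{m'})$, is $O_k(n)$. This pair is uniformly distributed over at
least $nd/2$ possibilities when $d$ is large. Indeed, there are at least
$(n-12)d$ of them if $\{m,m'\}=\{1,2\}$, and at least $(d-8)(n-8)$ otherwise.
Thus the square of the left-hand side of~\eqref{eqn:mixed} is $O_k(1/d)$.

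The functions on $\{1-w,\dots,1\}$ have the basis $1,s,\dots,s^{w-1},e(s)$, of
degrees $0,\dots,w$. Here $e$ is the indicator function of $s=1$. Call
$s,\dots,s^{w-1}$ the \emph{middle} elements. Expand $F$ in products of basis
elements. Only products of total degree at most $k$ occur.

The sum of the terms that have middle factors at both $m$ and $m'$ agrees with
the difference in~\eqref{eqn:mixed} for $t_m,t_{m'}\le0$, and it is determined by
these values. Hence all terms with two or more middle factors have norm $o(1)$.
Terms with a constant factor do not contribute to $DF$, and the product of four
factors $e$ does not occur because $4w>k$. The remaining terms have the form
\[
  \sum_{m\in P}p_m(t_m)\prod_{m'\in P\setminus m}e(t_{m'}),\qquad
  p_m(0)=0,\qquad \deg p_m\le k-3w\le7 .
\]
Therefore $DF=\sum_mp_m(1)+o(1)$.

For $1-w\le v\le0$, the vector $p_m(v)$ is, up to $o(1)$, the alternating sum of
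$F|_{t_m=v}-F|_{t_m=0}$ over $\{0,1\}^{P\setminus m}$. So $\|p_m(v)\|=O(\sqrt
w)+o(1)$. Interpolate $p_m$ at the nodes $-j\lfloor(w-1)/7\rfloor$,
$j=0,\dots,7$. The Lagrange polynomials of the nonzero nodes are $O(1/w)$ at $1$,
and $p_m(0)=0$. This gives $\|p_m(1)\|=O(w^{-1/2})+o(1)$.
\end{proof}

The second lemma is where the equality $k=2w+r+1$ is used.

\begin{lemma}\label{lem:edge}
$|\EE H_{\{1,2,3\}}|=O(1/w)+o(1)$.
\end{lemma}
\begin{proof}
Consider $\phi(t_1,t_2,t_3):=\EE H(t_1,t_2,t_3,0,\dots,0)$ on the box $J\times
J\times\{1-r,\dots,1\}$. All arguments of $h$ lie in $Z_G$, because $x_1x_2$ is
an edge.

Replacing a negative coordinate by $0$ changes $\phi$ by $o(1)$. For $t_1<0$,
condition on $x_2$ and $x_3$, so that $x_1$ is a uniformly random neighbor of
$x_2$. Apply the first bound of Lemma~\ref{lem:cube} to
\[
  g(\xi)=h\Bigl(t_2\1_{x_2}+t_3\1_{x_3}+t_1\sum_{i\sim x_2}\xi_i\1_i\Bigr),
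\]
with $K=O_k(d)$. The average change is $O_k(d^{-1/2})$. The argument for $t_2$ is
symmetric, and for $t_3$ we average over $A$. Thus $\phi(t)=\phi(t^+)+o(1)$.

Since $\deg\phi\le k<2(w+1)+r$, the mixed difference of $\phi$ of orders
$(w+1,w+1,r)$ vanishes. For a function $f$ on $J$ that is constant on
non-positive arguments, the difference~\eqref{eqn:diff} equals
\[
  \bigl(f(2)-f(1)\bigr)-w\bigl(f(1)-f(0)\bigr).
\]
For such a function on $\{1-r,\dots,1\}$, the difference of order $r$ is
$f(1)-f(0)$. As $|\phi|\le\sqrt5$ at non-negative points, we obtain
$w^2\,\EE H_{\{1,2,3\}}+O(w)=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expander}]
Write $\approx$ for equality up to $O(w^{-1/2})+o(1)$, in norm where appropriate.
For $|S|\le4$ let $Q(S):=H(S)/(5-|S|)$. Its M\"obius coefficients satisfy
$|Q_S|=O(1)$. Since $H$ vanishes on $5$-sets,
\begin{equation}\label{eqn:HQ}
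  H_S=(5-|S|)\,Q_S-\sum_{m\in S}Q_{S\setminus m}\qquad\text{for }|S|\le5,
\end{equation}
where the first term is absent for $|S|=5$. For $j\le4$, the inclusion matrix of
$(j+1)$-subsets versus $j$-subsets of $[9]$ has rank $\binom9j$; see~\cite{Got}.
So Lemma~\ref{lem:cubic} and~\eqref{eqn:HQ} give $Q_S\approx0$, first for $|S|=4$
and then for $|S|=3$.

Let $P\subset[9]$ have four elements. Taking the M\"obius coefficient at $P$ in
$|Q(S)|^2=1/(5-|S|)$ yields
\[
  \sum_{S\cup S'=P}\langle Q_S,Q_{S'}\rangle
  =\tfrac15-\tfrac44+\tfrac63-\tfrac42+1=\tfrac15 .
\]
Discarding the terms with $|S|\ge3$ or $|S'|\ge3$, we get
\begin{equation}\label{eqn:fifth}
  \sum_{S\subset P,\ |S|=2}\EE\langle Q_S,Q_{P\setminus S}\rangle\approx\tfrac15 .
\end{equation}

We have $Q_{\{m,m'\}}=\theta(x_m,x_{m'})$ for a symmetric function $\theta=O(1)$
of two distinct items. Set $\theta(x,x)=0$. At a cost of $O(1/n)$ we may now drop
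the requirement that the items be distinct. Then the edge $(x_1,x_2)$ and the
items $x_3,\dots,x_9$ are independent, and each of $x_1,x_2$ is uniform on $I$.
Put
\[
  \delta:=\EE\,\theta(x_4,x_5),\qquad\delta':=\EE\,\theta(x_3,x_4),\qquad
  \delta'':=\EE\,\theta(x_1,x_2),\qquad\bar\theta(i):=\EE\,\theta(i,x_4).
\]
The eigenvalue bound gives
\[
  \EE\langle\theta(x_1,x_4),\theta(x_2,x_5)\rangle
  =\EE\langle\bar\theta(x_1),\bar\theta(x_2)\rangle=|\delta|^2+O(d^{-1/2}).
\]
Hence~\eqref{eqn:fifth}, for $P=\{4,5,6,7\}$, $\{3,4,5,6\}$, and $\{1,2,4,5\}$,
reads
\[
  6|\delta|^2\approx\tfrac15,\qquad
  6\langle\delta',\delta\rangle\approx\tfrac15,\qquad
  4|\delta|^2+2\langle\delta'',\delta\rangle\approx\tfrac15 .
\]
So $\langle\delta',\delta\rangle\approx\langle\delta'',\delta\rangle
\approx\frac1{30}$. By~\eqref{eqn:HQ} we have $\EE
H_{\{1,2,3\}}\approx-\delta''-2\delta'$, and therefore
\[
  \langle\EE H_{\{1,2,3\}},\delta\rangle\approx-\tfrac1{10}.
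\]
Lemma~\ref{lem:edge} says that the left-hand side is $\approx0$. This is a
contradiction if $w$ exceeds an absolute constant and $d$ is large in terms of
$k$.
\end{proof}

\section{Excluded minors for Theta-$k$ matroids}\label{sec:excluded}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:rank}. We need the
Ramanujan graphs of Lubotzky, Phillips, and Sarnak.

\begin{thm}[\cite{LPS}]\label{thm:LPS}
For every prime $p\equiv1\pmod4$ there are $(p+1)$-expanders of arbitrarily large
girth.
\end{thm}

These are the non-bipartite graphs $X^{p,q}$ for primes $q\equiv1\pmod{4p}$,
which have girth at least $2\log_pq$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be large enough for Propositions~\ref{prop:forest}
and~\ref{prop:expander}, and let $s\ge1$. Choose a $d$-expander $G$ with $d\ge
d_0$ and girth larger than $s+2$. By Proposition~\ref{prop:expander} and
Lemmas~\ref{lem:one} and~\ref{lem:transfer}(ii), there is a $c$ such that
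$M:=M_c(Y_G)\notin\MTheta_k$. We show that every minor of $M$ with at most $s$
elements lies in $\MTheta_k$. Then $M$ contains an excluded minor with more than
$s$ elements, and $s$ was arbitrary.

Write such a minor as $M'=M/C\setminus D$ with $C$ independent and $D$
coindependent. Let $\mathcal F$ be the set of bases of $M$ that contain $C$ and
avoid $D$. Each of them determines a point $t\in Z_G$. Let $I'$ be the set of
vertices $i$ with $t_i=2$ for some member of $\mathcal F$. If the block $E_i$
contains no element of $M'$, then $t_i$ is constant on $\mathcal F$, and at most
two of these constants equal $2$. Thus $|I'|\le s+2$, and the edges of $G$ inside
$I'$ form a forest $G'$ on $I$.

By~\eqref{eqn:Z}, every basis of $M_c(Y_{G'})$ is a basis of $M$, and every
member of $\mathcal F$ is a basis of $M_c(Y_{G'})$. Hence
$M'=M_c(Y_{G'})/C\setminus D$. By Proposition~\ref{prop:forest} and
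Lemmas~\ref{lem:one} and~\ref{lem:transfer}(i), $M_c(Y_{G'})$ lies in
$\MTheta_k$, and so does its minor $M'$.
\end{proof}

In bounded rank, a large matroid contains a sufficiently generic copy of a small
one, and this rules out an infinite family.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By duality it suffices to consider the rank. Suppose that $M_1,M_2,\dots$ are
pairwise non-isomorphic excluded minors of rank $m$. They are loopless, their
sizes tend to infinity, and each has a subset $F_j$ such that
$\rk(F_j)-\x(F_j)$ is not $k$-sos.

Pass to a subsequence in which $\rk(F_j)$ and $\rk(E(M_j)\setminus F_j)$ are
constant. We refine these partitions to partitions $E(M_j)=X^j_1\sqcup\dots\sqcup
X_s^j$ such that the rank of every union of parts is independent of $j$. Suppose
that a part of positive rank is covered, for infinitely many $j$, by a bounded
number of sets of smaller rank. Then we split it accordingly and pass to a
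further subsequence. Each step replaces a part by finitely many parts of smaller
rank, so the process stops by K\H{o}nig's lemma. After renumbering, we may assume
that for each non-empty part the number of sets of smaller rank needed to cover
it tends to infinity with $j$.

Let $j$ be large. Define a map $\pi:E(M_1)\to E(M_j)$ one element at a time. For
$e\in X^1_i$, choose $\pi(e)\in X_i^j$ outside every flat that does not contain
$X_i^j$ and is spanned by some earlier images together with some parts. This is
possible, as the number of these flats is bounded independently of $j$ and each
meets $X^j_i$ in a set of smaller rank. We claim that
\[
  \rk_{M_j}\bigl(\pi(K)\cup S^j\bigr)\ \ge\ \rk_{M_1}\bigl(K\cup S^1\bigr)
\]
for all $K\subseteq E(M_1)$ and all corresponding unions of parts $S^1,S^j$. This
is clear for $K=\varnothing$. Otherwise let $e\in X_i^1$ be the last element of
$K$. If $\pi(K\setminus e)\cup S^j$ spans $X_i^j$, apply induction to $K\setminus
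e$ and $S^j\cup X_i^j$. If not, then $\pi(e)$ raises the rank by one, and we
apply induction to $K\setminus e$ and $S^j$.

So $\pi$ maps each basis of $M_1$ bijectively to a basis of the restriction $M'$
of $M_j$ to the image of $\pi$. This is a proper minor of $M_j$ of rank $m$.
Hence the non-negative affine function $\rk(F_j)-\x(F_j\cap E(M'))$ is $k$-sos on
$V_{M'}$. Its pullback under the linear map $\1_e\mapsto\1_{\pi(e)}$ is
$\rk(F_1)-\x(F_1)$, a contradiction.
\end{proof}

\section{Theta-$2$ graphs}\label{sec:graphs}

In this section we prove Theorem~\ref{thm:graphs}. Let $H$ be a graph in which
some vertices are marked as \Defn{roots}. A vertex set is \Defn{rooted} if it is
connected and contains a root. A \Defn{pentagon} is a cyclic sequence of five
disjoint rooted sets in which consecutive sets are adjacent.

\begin{lemma}\label{lem:pentagon}
Let $H$ be $2$-connected, with at least five roots and no pentagon. Then there
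are vertices $u,v$ such that every component of $H-\{u,v\}$ contains at most one
root.
\end{lemma}
\begin{proof}
By a theorem of Tutte~\cite[Thm.~4.3.1]{Oxley}, each edge can be deleted or
contracted so that the graph stays $2$-connected. As in~\cite[Sect.~5.1]{GS}, we
can use this to reduce $H$ to a minimally $2$-connected graph on five chosen
roots. This graph is $C_5$ or $K_{2,3}$, and $C_5$ would give a pentagon. So
there are disjoint rooted sets $X,Y,B_1,B_2,B_3$ with each $B_i$ adjacent to $X$
and to $Y$.

Take a spanning tree of $X$ and vertices $x_i\in X$ adjacent to $B_i$. Let $u$ be
the median of $x_1,x_2,x_3$ in the tree, and let $P_i$ be the $u$--$x_i$ path with
$u$ removed. Let $P$ be a shortest path in the tree from a root to $\{u\}\cup
P_1\cup P_2\cup P_3$. If $P$ ended in $P_1$, say, then
\[
  (P\cup P_1,\ B_1,\ Y,\ B_2\cup P_2,\ B_3\cup P_3\cup u)
\]
would be a pentagon. So $P$ ends in $u$. Replace $B_i$ by $B_i\cup P_i$ and $X$
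by $P$, and then treat $Y$ in the same way. Now $X$ and $Y$ are paths from roots
to vertices $u$ and $v$, and both $u$ and $v$ are adjacent to every $B_i$. Call
$B_1,B_2,B_3$ and the non-empty sets among $X\setminus u$ and $Y\setminus v$ the
\emph{pieces}.

Suppose that a component of $H-\{u,v\}$ contains two pieces. After enlarging one
piece along a shortest path, two pieces are adjacent. Up to symmetry they are the
first two different pieces shown in one of the pentagons
\[
  (B_1,B_2,Y,B_3,X),\qquad (X\setminus u,B_1,Y,B_2,B_3\cup u),\qquad
  (X\setminus u,Y\setminus v,B_2\cup v,B_1,B_3\cup u).
\]
So every component contains at most one piece.

Finally, suppose that a component $K$ contains two roots. By Menger's theorem
there are disjoint paths from these roots to $\{u,v\}$. Hence $K$ splits into
adjacent rooted sets $K'$ and $K''$ that are adjacent to $u$ and $v$,
respectively. If $K$ contains no $B_i$, then $(K',K'',B_2\cup v,B_1,B_3\cup u)$
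is a pentagon. If $K$ contains $B_1$, say, then $(K',K'',Y,B_2,X)$ is a pentagon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The wheel $W_5$ has Theta rank $3$ by~\cite[Sect.~5.3]{GS}, which gives one
direction. Now let $G$ have no $W_5$-minor. By~\cite[Sect.~2]{GS}, we may assume
that $M(G)$ is connected, and it suffices to treat $\ell=\rk(F)-\x(F)$ for proper
flats $F$ such that $M(G)|_F$ and $M(G)/F$ are connected. Such a flat is the edge
set of an induced subgraph $H=G[U]$ for which $G-U$ is connected. Moreover, $H$
is $2$-connected if $|U|\ge3$.

Let the roots of $H$ be the vertices with a neighbor outside $U$. A pentagon
would give a $W_5$-minor with hub $G-U$, so there is none. For a spanning tree
$B$ of $G$, the forest $(U,B\cap F)$ has $\ell(\1_B)+1$ components, and each
contains a root. If there are at most four roots, then $\ell$ takes values in
$\{0,1,2,3\}$ and is $2$-sos by Lemma~\ref{lem:basic}(iii).

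Otherwise take $u,v$ as in Lemma~\ref{lem:pentagon}. For a component $K$ of
$H-\{u,v\}$, let $F_K$ be the set of edges of $H$ with an end in $K$, and put
$y_K:=\x(F_K)-|K|$. Let $y_0$ be the sum of $\x_e$ over the edges $e$ joining $u$
and $v$. At $\x=\1_B$, the forest $(K\cup\{u,v\},B\cap F_K)$ has $2-y_K$
components. Each contains $u$, $v$, or a root in $K$. So $y_K\in\{-1,0,1\}$, and
$y_K=1$ implies that this forest joins $u$ to $v$. Since $B$ has no cycle, at most
one of $y_0$ and the $y_K$ equals $1$. Therefore
\[
  \ell\ =\ 1-y_0-\sum_Ky_K\ =\
  \Bigl(1-y_0-\sum_K\frac{y_K(y_K+1)}2\Bigr)+\sum_K\frac{y_K(y_K-1)}2
\]
expresses $\ell$ as a sum of quadratic polynomials with values in $\{0,1\}$. Each
of them equals its own square.
\end{proof}

Our results leave open the least $k$ for which $\MTheta_k$ has infinitely many
excluded minors. In view of Theorem~\ref{thm:graphs}, it is natural to ask
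whether the list for $\MTheta_2$ is still finite.

\end{document}
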